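\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fW}{\mathfrak W}
\newcommand{\sN}{\mathsf N}
\newcommand{\coinf}{C_{\rm c}^\infty}
\newcommand{\WFA}{{\rm WF}_{\rm a}}
\newcommand{\Hpol}{\cH^{\rm pol}}
\newcommand{\Ha}{\cH^{\rm a}}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

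\begin{document}

\title[Density of analytic Hadamard states]{Density of analytic Hadamard states, local Fock spaces and Runge approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum Field Theory on curved spacetimes, analytic Hadamard states, locally normal representations, analytic vectors}
\subjclass[2020]{81T20, 81T05, 35A18, 46L60}

\begin{abstract}
We study the Klein-Gordon field on an arbitrary analytic globally hyperbolic spacetime, where G\'erard and Wrochna have shown that a pure analytic Hadamard state exists. We prove that analytic Hadamard vectors are dense in a representation of the Weyl algebra if and only if the representation is locally normal. Moreover, every Hadamard state is a limit of analytic Hadamard states, both in norm and in the sense of $C^\infty$ convergence of all Wick ordered correlation functions. The approximation preserves purity and quasi-freeness. The proof combines local Fock spaces with a Runge type approximation, and needs no assumption at spatial infinity.
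\end{abstract}

\maketitle

\section{Introduction \& summary}

\subsection{Analytic Hadamard states}
For linear quantum fields on a curved spacetime, the states of physical interest are singled out by the \emph{Hadamard condition}, a restriction on the wave front set of the two-point function \cite{R}. If the spacetime is real analytic, the same restriction can be imposed on the analytic wave front set. The resulting \emph{analytic Hadamard states} retain much of what the spectrum condition provides on Minkowski space. They have the Reeh-Schlieder property \cite{SVW}, and they lead to a timelike tube theorem \cite{SW1,SW2}.

Ground and KMS states on stationary spacetimes were treated in \cite{SVW}. G\'erard and Wrochna \cite{GW} then proved by Wick rotation that a pure quasi-free analytic Hadamard state exists whenever there is an analytic spacelike Cauchy hypersurface; see \cite{Wr} for a more general Euclidean framework. By a theorem of S\'anchez \cite[Thm.~2.10]{S}, every analytic globally hyperbolic spacetime has such a hypersurface.

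These results leave open how much of the state space is reached. If the Cauchy hypersurfaces are not compact, Hadamard states fall into many mutually disjoint sectors, distinguished by their behavior at infinity, and the Euclidean construction gives no way of prescribing the sector. Strohmaier and Witten expect that the Hilbert space of a quantum field has a dense set of analytic vectors \cite[Sects.~4, 5]{SW2}. They prove this when the Hilbert space already contains a cyclic vector which is analytic and \emph{tempered} \cite[Thm.~4.6]{SW1}. Temperedness is a condition at infinity, which they verify for free fields under additional assumptions on the spacetime \cite[Prop.~4.9]{SW1}.

In this paper we settle the question for the Klein-Gordon field, without assuming that the representation contains any analytic vector to begin with. Precise definitions are given in Sect.~\ref{sec2}. In short, a vector is \emph{Hadamard}, resp.~\emph{analytic Hadamard}, if all its Wick ordered correlation functions are smooth, resp.~real analytic. A representation is \emph{locally normal} if, in every bounded region, its vector states are given by density matrices in the representation of a fixed quasi-free Hadamard state.

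\begin{theorem}\label{thm1}
Let $(M,g)$ be an analytic globally hyperbolic spacetime and let $P=-\Box_g+V$ with $V:M\to\rr$ real analytic. Let $\pi$ be a regular representation of the Weyl algebra of $P$ on a Hilbert space $\cH$. Then the analytic Hadamard vectors are dense in $\cH$ if and only if $\pi$ is locally normal. In that case they are also dense in the Fr\'echet space $\cH^\infty$ of Hadamard vectors.
\end{theorem}

In terms of states we obtain the following.

\begin{theorem}\label{thm2}
Let $M,g,P$ be as above and let $\omega$ be a locally normal state, for instance any Hadamard state. Then there are analytic Hadamard states $\omega_l$, given by unit vectors in the GNS space of $\omega$, such that $\|\omega_l-\omega\|\to0$ and all of the following hold:
\begin{enumerate}
\item if $\omega$ is pure, then so is each $\omega_l$;
\item if $\omega$ is quasi-free, then so is each $\omega_l$;
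\item if $\omega$ is Hadamard, then for every $m$ the Wick ordered $m$-point function of $\omega_l$ converges to that of $\omega$ in $C^\infty(M^m)$.
\end{enumerate}
\end{theorem}

Thus, where \cite{GW} gives the existence of a pure quasi-free analytic Hadamard state, we find one in every norm neighborhood of every pure quasi-free Hadamard state, and in the same Fock space. By (3), the expectation value of the stress-energy tensor is approximated as well, locally uniformly with all derivatives.

We work with real fields. Charged fields and gauge invariant states, which are the setting of \cite{GW}, are covered by Prop.~\ref{charged}. On Minkowski space the Wick ordered functions of the approximating states can even be taken to be \emph{entire}, see Prop.~\ref{entire}.

\subsection{Outline of proof}
We fix one quasi-free analytic Hadamard state $\omega_0$, with GNS space $\cF$ and cyclic vector $\Omega_0$. In general $\cF$ is disjoint from $\cH$, so it can only serve as a local model.

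We first introduce annihilation operators $a(y)$, indexed by the points $y$ of a Cauchy hypersurface $\Sigma$, which are localized in bounded regions. In a locally normal representation they generate a Fock space over each bounded part of $\Sigma$. Hadamard vectors are then those for which $a(y_1)\cdots a(y_m)\Psi$ is smooth, and this is measured by a sequence of Sobolev type norms $s_j$. Analyticity is measured by further seminorms $q_j$, which bound the action of the field on wave packets of non-positive frequency.

Next, we exhaust $\Sigma$ by bounded regions and consider the space $X_j\subset\cH$ spanned by the vectors
\[
TW(v)\Omega_0 .
\]
Here $T:\cF\to\cH$ intertwines the observables of the $j$-th region, and $W(v)$ is a Weyl operator whose Cauchy data $v$ are analytic in that region. These vectors are analytic over the $j$-th region, and $X_j$ is dense for $s_j$.

The main step is to show that $X_{j+1}$ is dense in $X_j$ for the seminorms $s_j,q_1,\dots,q_j$. An intertwiner for the $j$-th region differs from one for the next region by operators localized in the shell between them. These are approximated by Weyl operators $W(w)$ with $w$ supported away from the $j$-th region. In turn, $w$ is approximated by data which are analytic on a larger set and small on a fixed complex neighborhood of the inner region. A Mittag-Leffler argument then produces globally analytic vectors.

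The vectors so obtained are not quasi-free. For Thm.~\ref{thm2} (2) we keep only their components with zero and two particles. We show that the Gaussian vector determined by these components inherits the analytic estimates.

\subsection{Discussion and outlook}
Thm.~\ref{thm1} is an analogue of Nelson's theorem on analytic vectors of Lie group representations \cite{N}, in a situation where there is no Hamiltonian or heat semigroup with which to regularize. The scheme of successive Gaussian approximations goes back to Whitney \cite{Wh}. Proper analytic embeddings into Euclidean space were used in the present context in \cite{SW1}.

The substance of Thm.~\ref{thm1} is the `if' part and the density in $\cH^\infty$. The `only if' part follows quickly from Chaiken's number operator criterion \cite{Ch}, and for quasi-free states it goes back to Verch \cite{V}. If $\Sigma$ is compact, all locally normal representations are quasi-equivalent, and the norm density is easily deduced from \cite{GW}. The difficulty with norm density lies in the non-compact case.

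The existence theorem of \cite{GW} is an input to our proof, although the purity of their state is not needed. We do not treat Dirac fields or gauge theories. Finally, non-compact symmetry groups of $\omega$ cannot in general be preserved, see Remark \ref{nosym}.

\subsection{Plan of the paper}
Sect.~\ref{sec2} contains the definitions. The local Fock spaces and the norms $s_j$ are introduced in Sect.~\ref{sec3}, and the seminorms $q_j$ in Sect.~\ref{sec4}. Thm.~\ref{thm1} is proved in Sect.~\ref{sec5}. In Sect.~\ref{sec6} we prove Thm.~\ref{thm2} and discuss charged fields and Minkowski space. A Runge type lemma is proved in the appendix.

\subsection{Notation}
Scalar products $(\cdot|\cdot)$ are antilinear in the first argument. We write $\langle f,u\rangle=\int_M fu\,d{\rm vol}_g$, and $A\Subset B$ means that $A$ is relatively compact in $B$. The union of the causal future and past of $A\subset M$ is denoted by $J(A)$. The bosonic Fock space over $\mathfrak h$ is $\Gamma(\mathfrak h)$. Constants $C$ may change from line to line.

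\section{Quantum Klein-Gordon fields}\label{sec2}

In this section we fix the setting and state the result from \cite{GW} that we use.

\subsection{The Weyl algebra}
Throughout, $M,g,P$ are as in Thm.~\ref{thm1} and $n=\dim M\geq2$. By \cite[Thm.~2.10]{S} there is an analytic Cauchy temporal function $t$ on $M$. Then $\Sigma=\{t=0\}$ is an analytic spacelike Cauchy hypersurface, and there is a smooth splitting $M=\rr\times\Sigma$ with $g=-\beta dt^2+h_t$ \cite{BS}.

Let $G=G_{\rm ret}-G_{\rm adv}$ be the causal propagator. We denote by $U_\Sigma v$ the solution of $Pu=0$ whose value and future normal derivative on $\Sigma$ are $v=(v_0,v_1)$. The phase space is
\[
\cV=\coinf(\Sigma;\rr^2),\qquad \sigma(v,w)=\int_\Sigma(v_1w_0-v_0w_1)\,d{\rm vol}_{h_0}.
\]
For $f\in\coinf(M;\rr)$ let $[f]\in\cV$ be the Cauchy data of $Gf$. The map $f\mapsto[f]$ is continuous and onto, and $\sigma([f],v)=\langle f,U_\Sigma v\rangle$.

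We identify $m$-linear forms on $\cV$ with their pullbacks by $f\mapsto[f]$, and call such a form \emph{smooth} if it has a smooth kernel on $\Sigma^m$. Solving the Cauchy problem in each variable shows that this is equivalent to having a smooth kernel on $M^m$, and that the two $C^\infty$ topologies agree.

The \emph{Weyl algebra} $\fW$ is the $C^*$-algebra generated by unitaries $W(v)$, $v\in\cV$, with $W(v)W(w)=e^{-\frac\ii2\sigma(v,w)}W(v+w)$. For $O\subset M$ open, $\fW(O)$ is generated by the $W([f])$ with $\supp f\subset O$.

All representations are assumed to be regular, and we omit the symbol $\pi$ when possible. Thus $W(v)=e^{\ii\phi(v)}$ with $\phi(v)$ self-adjoint. We set $\phi(f)=\phi([f])$ and extend this linearly to complex $f$. The Weyl relations give
\begin{equation}\label{shift}
\phi(f)W(v)=W(v)\big(\phi(f)-\langle f,U_\Sigma v\rangle\big).
\end{equation}
We denote by $\Hpol\subset\cH$ the common domain of all products $\phi(v_1)\cdots\phi(v_m)$. It is invariant under the Weyl operators.

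\subsection{The reference state}
Let $\cN^\pm\subset T^*M$ be the sets of non-zero null covectors which are positive, resp.~negative, on future timelike vectors. As usual, a prime on a wave front set reverses the sign of the second covector. The main theorem of \cite{GW} implies the following.

\begin{theorem}[\cite{GW}]
There are bi-solutions $\Lambda^\pm\in\mathcal D'(M\times M)$ of $P$, of positive type, such that $\Lambda^+-\Lambda^-=\ii G$ and $\WFA(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm$.
\end{theorem}

The kernel $\Lambda_0=\frac12(\Lambda^++\overline{\Lambda^-})$ is a bi-solution of positive type with imaginary part $\frac12G$. Hence it is the two-point function of a quasi-free state, $\omega_0(W(v))=e^{-\Lambda_0(v,v)/2}$, and
\begin{equation}\label{wf0}
\WFA(\Lambda_0)'\subset\cN^+\times\cN^+.
\end{equation}
We fix such a state and denote its GNS triple by $(\cF,\pi_0,\Omega_0)$.

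\begin{definition}
A representation is \emph{locally normal} if, for each open $O\Subset M$, the restriction to $\fW(O)$ of each of its vector states is given by a density matrix on $\cF$. A state is locally normal if its GNS representation is.
\end{definition}

By Prop.~\ref{locfock} below, any other quasi-free Hadamard state gives the same notion.

\subsection{Hadamard vectors}
Wick products with respect to $\omega_0$ are defined on $\Hpol$ by the recursion
\begin{equation}\label{wickrec}
\wick{\prod_{l\leq m}\phi(f_l)}\;=\;\wick{\prod_{l<m}\phi(f_l)}\;\phi(f_m)-\sum_{k<m}\Lambda_0(f_k,f_m)\;\wick{\prod_{l<m,\,l\neq k}\phi(f_l)}\,.
\end{equation}
For $\Psi\in\Hpol$ we set
\[
w_m^\Psi(f_1,\dots,f_m)=\big(\Psi\big|\,\wick{\phi(f_1)\cdots\phi(f_m)}\,\Psi\big).
\]
These forms are symmetric, and real on real test functions.

\begin{definition}
A vector $\Psi\in\Hpol$ is \emph{Hadamard}, resp.~\emph{analytic Hadamard}, if every $w_m^\Psi$ is given by a smooth, resp.~real analytic, function on $M^m$. The set of Hadamard vectors is denoted by $\cH^\infty$. A state is (analytic) Hadamard if its GNS vector is.
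\end{definition}

For a quasi-free state with two-point function $\Lambda$, the $w_m$ are sums of products of copies of $w_2=\Lambda-\Lambda_0$. We therefore recover the definitions of \cite{R} and \cite{GW}. For general states whose $m$-point functions are distributions, our definitions are equivalent to the usual wave front set conditions on the two-point function, by a result of Sanders \cite[Sect.~4]{Sa1}. By Wick's theorem, analytic Hadamard states satisfy the analytic microlocal spectrum condition of \cite{SVW}.

\section{Local Fock spaces}\label{sec3}

In this section we describe locally normal representations and Hadamard vectors by means of localized annihilation operators. The analyticity of $g$ and $V$ plays no role here.

\subsection{A local complex structure}
Call a real linear map between spaces of test functions on $\Sigma$ \emph{proper} if it and its transpose are continuous on $\coinf$, extend continuously to $C^\infty$, and send functions supported in a given compact set to functions supported in a fixed compact set. Composition with a proper map preserves smooth multilinear forms and is continuous on them.

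The next proposition uses the deformation argument of \cite{FNW}. On Minkowski space, Hadamard states with correlations of finite range also appear in \cite{Sa2}.

\begin{proposition}\label{kappa}
There exist a complete Riemannian metric $h$ on $\Sigma$ and a proper real linear bijection $\kappa:\cV\to\coinf(\Sigma;\cc)$, with proper inverse, such that for the scalar product of $L^2(\Sigma,d{\rm vol}_h)$:
\begin{enumerate}
\item $\sigma(v,w)=2\,{\rm Im}(\kappa v|\kappa w)$;
\item the form $(\kappa v|\kappa w)-\Lambda_0(v,w)$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Choose $h$ complete with $h\geq\beta^{-1}h_t$ for $-3\leq t\leq0$. Let $\vartheta\in C^\infty(\rr;[0,1])$ equal $0$ for $t\leq-2$ and $1$ for $t\geq-1$. Set
\[
\tilde g=(1-\vartheta+\vartheta\beta)\big(-dt^2+(1-\vartheta)h+\vartheta\beta^{-1}h_t\big),\qquad \tilde V=1-\vartheta+\vartheta V.
\]
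For $t\geq-3$ every $\tilde g$-causal vector is $g$-causal, and for $t\leq-2$ we have $\tilde g=-dt^2+h$. Hence all level sets of $t$ are Cauchy hypersurfaces for $\tilde g$. The Cauchy evolution $E$ of $-\Box_{\tilde g}+\tilde V$ from $t=0$ to $t=-3$ is symplectic, and $E^{\pm1}$ are proper.

Let $\epsilon=(1-\Delta_h)^{1/2}$. In terms of data at $t=-3$, the ultrastatic ground state has the two-point function $(K_{\rm us}v|K_{\rm us}w)$, where
\[
K_{\rm us}v=2^{-1/2}\big(\epsilon^{-1/2}v_1+\ii\epsilon^{1/2}v_0\big).
\]
This state is Hadamard \cite{SV}. By propagation of singularities, $(K_{\rm us}Ev|K_{\rm us}Ew)$ is a Hadamard two-point function for $P$. It therefore differs from $\Lambda_0$ by a smooth form \cite{R}.

\emph{Step 2.} Multiply the Fourier transform of $(1+\lambda^2)^{\pm1/4}$ by a real, even test function equal to $1$ near $0$. This gives real, even functions $B_\pm(\lambda)$ with compactly supported Fourier transforms, such that $B_\pm(\lambda)-(1+\lambda^2)^{\pm1/4}$ is a Schwartz function. By finite propagation speed \cite{CGT}, the operators $b_\pm=B_\pm(\sqrt{-\Delta_h})$ are proper. They are real and symmetric, and they commute. The matrix
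\[
S=\begin{pmatrix}b_+&b_+b_--1\\ 1-b_+b_-&b_-(2-b_+b_-)\end{pmatrix}
\]
has determinant $1$, so it is symplectic and $S^{\pm1}$ are proper. The entries of $S^*S-{\rm diag}(\epsilon,\epsilon^{-1})$ are Schwartz functions of $\sqrt{-\Delta_h}$, and hence have smooth kernels. It suffices to set $\kappa v=2^{-1/2}\big((SEv)_1+\ii(SEv)_0\big)$.
\end{proof}

\subsection{Annihilation operators}
For $u\in\coinf(\Sigma;\cc)$ we set
\[
D(u)=W(\kappa^{-1}u),\qquad a(u)=\tfrac12\big(\phi(\kappa^{-1}u)+\ii\phi(\kappa^{-1}\ii u)\big).
\]
Then $a(u)$ is antilinear in $u$, and on $\Hpol$ we have $\phi(v)=a(\kappa v)+a^*(\kappa v)$ and
\begin{equation}\label{ccr}
[a(u),a^*(u')]=(u|u'),\qquad a(u')D(u)=D(u)\big(a(u')+\ii(u'|u)\big).
\end{equation}
We write $a^m\Psi$ for the $\cH$-valued kernel on $\Sigma^m$, when it exists, such that
\[
a(u_1)\cdots a(u_m)\Psi=\int\bar u_1(y_1)\cdots\bar u_m(y_m)\,(a^m\Psi)(y)\,dy.
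\]
In particular $a^0\Psi=\Psi$.

\begin{lemma}\label{smoothvec}
A vector $\Psi\in\Hpol$ is Hadamard if and only if $a^m\Psi\in C^\infty(\Sigma^m;\cH)$ for all $m$. If $a^m\Psi_l\to a^m\Psi$ in $C^\infty(\Sigma^m;\cH)$ for all $m\geq0$, then $w_m^{\Psi_l}\to w_m^\Psi$ in $C^\infty(M^m)$ for all $m$.
\end{lemma}

\begin{proof}
If $\Lambda_0(v,w)$ is replaced by $(\kappa v|\kappa w)$ in the Wick ordering, then $w_m^\Psi$ is replaced by
\begin{equation}\label{wtilde}
\tilde w_m(u_1,\dots,u_m)=\sum_{I\subset\{1,\dots,m\}}\Big(\prod_{l\in I}a(u_l)\Psi\,\Big|\prod_{l\notin I}a(u_l)\Psi\Big),\qquad u_l=\kappa[f_l].
\end{equation}
Each of the families $(w_m^\Psi)$ and $(\tilde w_m)$ is obtained from the other by finite sums of tensor products with the smooth form in Prop.~\ref{kappa} (2). This proves the `if' part and the last assertion.

Conversely, each term of \eqref{wtilde} is a linear combination of values of $\tilde w_m$ at the arguments $u_l$ and $\ii u_l$. So if $\Psi$ is Hadamard, the Gram form of the vectors $a(u_1)\cdots a(u_m)\Psi$ has a smooth kernel $k(y,y')$. The map $(u_1,\dots,u_m)\mapsto a(u_1)\cdots a(u_m)\Psi$ then extends by continuity to compactly supported distributions. Evaluating it on Dirac masses gives a function $a^m\Psi$ with $(a^m\Psi(y)|a^m\Psi(y'))=k(y,y')$, and this function is smooth since $k$ is.
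\end{proof}

Thus $\cH^\infty$ is a vector space, and by \eqref{ccr} it is invariant under the Weyl operators. We equip it with the topology of $C^\infty$ convergence of all the $a^m\Psi$, $m\geq0$.

For $Y\Subset\Sigma$ open, let $\fW_Y$ be the $C^*$-algebra generated by the $D(u)$, $u\in\coinf(Y)$. Its Fock representation on $\Gamma(L^2(Y))$ is irreducible. We call a representation of $\fW$ \emph{locally Fock} if its restriction to each $\fW_Y$ is a multiple of the Fock representation.

\begin{proposition}\label{locfock}
A representation is locally normal if and only if it is locally Fock. This is the case if $\cH^\infty$ is dense in $\cH$, and in particular for the GNS representation of a Hadamard state.
\end{proposition}

\begin{proof}
We use the following criterion, see \cite{Ch} and \cite[Thm.~5.2.14]{BR}. Suppose that $\sum_k\|a(e_k)\Psi\|^2$ is bounded uniformly over all finite orthonormal families $(e_k)$ in $\coinf(Y)$. Then the cyclic representation of $\fW_Y$ generated by $\Psi$ is a multiple of the Fock representation.

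For $\Psi\in\cH^\infty$, Bessel's inequality bounds these sums by $\int_Y\|a^1\Psi\|^2<\infty$. So a representation in which $\cH^\infty$ is dense is locally Fock. This applies to the GNS representation of a Hadamard state, where the vectors $W(v)\Omega$ are total. In particular it applies to $\pi_0$.

Since $\kappa^{\pm1}$ are proper, each $\fW(O)$ with $O\Subset M$ is contained in some $\fW_Y$, and conversely. As $\pi_0$ is locally Fock, local normality is therefore equivalent to all vector states being Fock normal on each $\fW_Y$. This is the first assertion.
\end{proof}

\subsection{The spaces $\cH_j$}\label{ss:Hj}
From now on the representation on $\cH\neq\{0\}$ is locally normal. Let $Y_1\subset Y_2\subset\cdots$ be relatively compact open sets exhausting $\Sigma$, with boundaries of measure zero. They will be chosen large enough in Sect.~\ref{sec5}. We have
\[
\cH=\Gamma(L^2(Y_j))\otimes\cK_j
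\]
for some Hilbert space $\cK_j$. The operators $D(u)$ and $a(u)$ extend to $u\in L^2(Y_j)$, consistently in $j$, and $D(u)$ is strongly continuous in $u$. Let $\sN_j$ be the number operator of the first factor. If $\Psi\in\Dom\sN_j^{m/2}$, then $a^m\Psi$ is defined in $L^2(Y_j^m;\cH)$, and its squared norm is the $m$-th factorial moment of $\sN_j$.

Let $H_j$ be the space of restrictions to $Y_j$ of elements of $\Dom\epsilon^j$, with the quotient norm. Restrictions of test functions on $\Sigma$ are dense in $H_j$. We define
\begin{gather*}
\cH_j=\big\{\Psi\in\Dom\sN_j^{j/2}:\ a^m\Psi\in H_j^{\otimes m}\otimes\cH\ \text{ for }m\leq j\big\},\\
s_j(\Psi)^2=\sum_{m=0}^j\|a^m\Psi\|^2_{H_j^{\otimes m}\otimes\cH}.
\end{gather*}

The inclusion $H_j\subset L^2(Y_j)$ is a compact contraction with dense range. So $L^2(Y_j)$ has an orthonormal basis $(e_k)$ which is also an orthogonal basis of $H_j$, with $\lambda_k=\|e_k\|_{H_j}\geq1$. Let $|\alpha\rangle$ be the corresponding occupation number basis, and write $\Psi=\sum_\alpha|\alpha\rangle\otimes\Psi_\alpha$. Then
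\begin{equation}\label{diag}
s_j(\Psi)^2=\sum_{m\leq j}\ \sum_{k_1,\dots,k_m}\lambda_{k_1}^2\cdots\lambda_{k_m}^2\|a(e_{k_1})\cdots a(e_{k_m})\Psi\|^2=\sum_\alpha c_\alpha\|\Psi_\alpha\|^2,
\end{equation}
with finite weights $c_\alpha\geq\max(1,C^{-1}|\alpha|^j)$. The space $\cH_j$ consists exactly of the vectors for which the last sum is finite. In particular it is a Hilbert space, dense in $\cH$.

\begin{lemma}\label{Hj}
\begin{enumerate}
\item We have $\cH_{j+1}\subset\cH_j$ and $s_j\leq s_{j+1}$. Moreover $\cH^\infty=\bigcap_j\cH_j$, and the $s_j$ define the topology of $\cH^\infty$.
\item For $\Psi\in\cH_j$, the map $u\mapsto D(u)\Psi$ is continuous from $H_j$ to $\cH_j$, and
\[
s_j(D(u)\Psi)\leq C(1+\|u\|_{H_j})^js_j(\Psi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\sN_j\leq\sN_{j+1}$, and restriction is a contraction from $H_{j+1}$ to $H_j$. This gives the monotonicity.

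Let $\Psi\in\cH^\infty$. Using an orthonormal basis of $L^2(Y_j)$ contained in $\coinf(Y_j)$, we see that all factorial moments of $\sN_j$ are finite. Since the $a^m\Psi$ are smooth, $\Psi\in\cH_j$, and $s_j$ is bounded by finitely many $C^\infty$ seminorms of the $a^m\Psi$.

Conversely, a vector in $\bigcap_j\cH_j$ lies in $\Dom\sN_j^{j/2}$ for all $j$, hence in $\Hpol$. By Sobolev embedding, the $a^m\Psi$ are smooth and each of their $C^\infty$ seminorms is bounded by a multiple of some $s_j(\Psi)$.

(2) The operator $D(u)$ preserves $\Dom\sN_j^{j/2}$, and \eqref{ccr} gives
\[
(a^mD(u)\Psi)(y)=D(u)\sum_{I\subset\{1,\dots,m\}}\ \prod_{l\notin I}\ii u(y_l)\;(a^{|I|}\Psi)\big((y_l)_{l\in I}\big).
\]
Both claims follow from this formula and the strong continuity of $D$.
\end{proof}

The next lemma says that irreducibility persists in the stronger topology of $\cH_j$.

\begin{lemma}\label{irred}
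Let $Z\neq\{0\}$ be a closed subspace of $\cH_j$ which is invariant under all $D(u)$, $u\in H_j$, and under $1\otimes B(\cK_j)$. Then $Z=\cH_j$.
\end{lemma}

\begin{proof}
Let $E_l={\rm span}(e_1,\dots,e_l)$, and let $\alpha$ involve only the first $l$ modes. Let $Q_{l,\alpha}$ act as $|\alpha\rangle\langle0|$ on the factor $\Gamma(E_l)$ of $\cH$, and as the identity on the other factors. The inversion formula for the Weyl transform reads
\[
Q_{l,\alpha}=\pi^{-l}\int_{E_l}\langle0|D(-u)|\alpha\rangle\,D(u)\,du.
\]
The scalar factor is a polynomial times a Gaussian. By Lemma \ref{Hj} (2), the integral applied to a vector of $\cH_j$ converges in $\cH_j$. Hence $Q_{l,\alpha}Z\subset Z$.

Coherent vectors are total in Fock space, so after applying some $D(u)$ we find $\Phi\in Z$ with vacuum component $\Phi_0\neq0$. By \eqref{diag}, $Q_{l,0}\Phi\to|0\rangle\otimes\Phi_0$ in $\cH_j$ as $l\to\infty$. Applying $1\otimes B(\cK_j)$ and the $Q_{l,\alpha}$, we get $|\alpha\rangle\otimes\cK_j\subset Z$ for all $\alpha$. By \eqref{diag} these subspaces are total in $\cH_j$.
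\end{proof}

\section{Analytic seminorms}\label{sec4}

In this section we express the analytic Hadamard condition by countably many seminorms. It is essential that they do not depend on the representation.

\subsection{Wave packets}
Choose open sets $O_j'\Subset O_j\Subset M$, $j\geq1$, such that the $O_j'$ cover $M$. We require that there are analytic coordinates $x=(x^0,\dots,x^{n-1})$ near $\overline{O_j}$ in which $\partial_0$ is future timelike. In these coordinates $\xi_0>0$ on $\cN^+$.

As in \cite[Thm.~1.4.2 and Sect.~8.4]{H2}, there are real cutoffs $\chi_N=\chi_{j,N}$, $N\geq1$, equal to $1$ on $O_j'$ and supported in a fixed compact subset of $O_j$, such that
\begin{equation}\label{cut}
|\partial^{\alpha+\gamma}\chi_N|\leq C_\alpha(C_\alpha N)^{|\gamma|}\qquad\text{for all }\alpha\text{ and all }|\gamma|\leq N.
\end{equation}
We will use \cite[Lemma 8.4.4]{H2}, which states the following. Suppose that the $\chi_N$ satisfy \eqref{cut} and are supported in a compact set $K$, and that $\WFA(u)$ does not meet $K\times\mathcal C$, where $\mathcal C$ is a closed cone. Then there is $C$ such that
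\begin{equation}\label{horm}
|\widehat{\chi_Nu}(\xi)|\leq C(CN/|\xi|)^N,\qquad N\geq1,\ \xi\in\mathcal C.
\end{equation}

Set $f_{N,\xi}=\chi_Ne^{\ii x\cdot\xi}|g|^{-1/2}$, so that $\langle f_{N,\xi},u\rangle=\widehat{\chi_Nu}(-\xi)$. Given $\delta_j>0$, we define
\[
\cB_j=\big\{\langle\xi\rangle^{-1}(\delta_j|\xi|/N)^{N/2}f_{N,\xi}:\ N\geq1,\ \xi_0\leq0\big\}\subset\coinf(O_j).
\]

Fix a proper analytic embedding $\iota:\Sigma\to\rr^d$ \cite{Gr}. Let $B_R\subset\cc^d$ be the open ball of radius $R$ about $0$, and set $\Sigma_R=\iota^{-1}(B_R)\Subset\Sigma$. We choose $R_j$ increasing to infinity such that $J(\overline{O_j})\cap\Sigma\subset\Sigma_{R_j}$.

\begin{lemma}\label{Bj}
If $\delta_j$ is small enough, then:
\begin{enumerate}
\item the set $\{\phi(f)\Omega_0:f\in\cB_j\}$ is relatively compact in $\cF$;
\item there is $C_j$ such that, whenever $v\in\cV$ equals $F\circ\iota$ on $\Sigma_{R_j}$ with $F:\cc^d\to\cc^2$ entire,
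\[
\sup_{f\in\cB_j}|\langle f,U_\Sigma v\rangle|\leq C_j\sup_{B_{R_j}}|F|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number $\|\phi(f_{N,\xi})\Omega_0\|^2$ is the Fourier transform of $(\chi_N\otimes\chi_N)\Lambda_0$ at $(\xi,-\xi)$. By \eqref{wf0} and \eqref{horm}, it is at most $C(CN/|\xi|)^N$ for $\xi_0\leq0$. If $4C\delta_j\leq1$, the element $f\in\cB_j$ with indices $(N,\xi)$ thus satisfies
\[
\|\phi(f)\Omega_0\|\leq C^{1/2}2^{-N}\langle\xi\rangle^{-1}.
\]
Since $\phi(f)\Omega_0$ is continuous in $\xi$, this proves (1).

(2) Let $K=J(\overline{O_j})\cap\Sigma$, and let $\theta\in\coinf(\Sigma_{R_j})$ equal $1$ near $K$. Let $\mathcal A$ be the Banach space of bounded holomorphic maps $B_{R_j}\to\cc^2$. For $F\in\mathcal A$ set $u_F=U_\Sigma(\theta\,F\circ\iota)$.

By the Cauchy-Kovalevskaya theorem and uniqueness, $u_F$ is analytic in a neighborhood of $K$ in $M$. The set $\WFA(u_F)$ is a union of maximal null bicharacteristics \cite[Thms.~5.1, 7.1]{H1}, and every null geodesic through $\overline{O_j}$ meets $K$. Hence $u_F$ is analytic near $\overline{O_j}$.

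Take the geometric mean of \eqref{horm} and of the trivial bound $|\langle f_{N,\xi},u_F\rangle|\leq C$. It follows that $\mathcal A$ is the union over $l\in\mathbb N$ of the sets
\[
\big\{F:\ |\langle f_{N,\xi},u_F\rangle|\leq l\,(lN/|\xi|)^{N/2}\ \text{ for all }N\text{ and all }\xi\neq0\big\}.
\]
These sets are closed, convex and balanced. By Baire's theorem, one of them contains a ball centered at $0$. This gives (2) for $\delta_j\leq1/l$, because $U_\Sigma v=u_F$ on $O_j$.
\end{proof}

We fix such constants $\delta_j$. In any representation, and for $\Psi$ in the domain of the operators involved, we set
\[
q_j(\Psi)=\sup_{f\in\cB_j}\|\phi(f)\Psi\|\in[0,\infty].
\]

\subsection{A criterion for the analytic Hadamard condition}
The following is a quantitative form of an argument of Sanders \cite[Sect.~4]{Sa1}.

\begin{proposition}\label{crit}
Let $\Psi\in\Hpol$. Suppose that the $m$-point functions of $\Psi$ are distributions and that $q_j(\Psi)<\infty$ for all $j$. Then $\Psi$ is analytic Hadamard. More precisely, on $O'_{j_1}\times\cdots\times O'_{j_m}$ we have
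\begin{equation}\label{radius}
|\partial^\alpha w_m^\Psi|\leq C(6/\delta)^{|\alpha|}|\alpha|!,\qquad\delta=\min_l\delta_{j_l},
\end{equation}
with $C$ independent of $\alpha$.
\end{proposition}

\begin{proof}
Let $f_l=f_{N,\xi^l}$, formed in the chart $O_{j_l}$, and let $r=\max_l|\xi^l|$. The $\chi_N$ are bounded in $\coinf$. So the norm of any product of at most $m$ of the operators $\phi(f_l),\phi(\bar f_l)$, applied to $\Psi$ or to $\Omega_0$, is bounded by a polynomial in $r$, uniformly in $N$.

Since $w_m^\Psi$ is symmetric, we may assume that $|\xi^m|=r$. Since it is real and $\bar f_{N,\xi}=f_{N,-\xi}$, we may also assume that $\xi^m_0\leq0$. We now apply \eqref{wickrec} and the Cauchy-Schwarz inequality. The first term yields a factor $\|\phi(f_m)\Psi\|$, and each of the others yields a factor $\|\phi(f_m)\Omega_0\|$. Both $q_{j_m}(\Psi)$ and $q_{j_m}(\Omega_0)$ are finite. Hence there are $C$ and an integer $\mu$, independent of $N$, such that
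\[
|w_m^\Psi(f_1,\dots,f_m)|\leq C\langle r\rangle^\mu\min\big(1,(N/\delta r)^{N/2}\big).
\]

The left hand side is the modulus of the Fourier transform of a compactly supported distribution which equals $w_m^\Psi$ on $O'_{j_1}\times\cdots\times O'_{j_m}$. Given $k$, take $N=2(k+\ell)$ with $\ell=\mu+mn+1$. Fourier inversion shows that $w_m^\Psi$ is $C^k$ on this set and that, for $|\alpha|=k$,
\[
|\partial^\alpha w_m^\Psi|\leq C+C\big(2(k+\ell)/\delta\big)^{k+\ell}.
\]
This implies \eqref{radius}, since $(k+\ell)^{k+\ell}\leq e^{k+\ell}(k+\ell)!$ and $2e<6$.
\end{proof}

In particular, the vector space
\[
\Ha=\{\Psi\in\cH^\infty:\ q_j(\Psi)<\infty\text{ for all }j\}
\]
consists of analytic Hadamard vectors.

\section{Density of analytic Hadamard vectors}\label{sec5}

In this section we prove that $\Ha$ is dense in every $\cH_j$, and deduce Thm.~\ref{thm1}.

\subsection{Locally analytic vectors}
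Since $\kappa$ is proper, we can choose the sets $Y_j$ of Subsect.~\ref{ss:Hj} so that
\begin{equation}\label{Ylarge}
\kappa\big(\coinf(\Sigma_{3R_j};\rr^2)\big)\subset\coinf(Y_j).
\end{equation}
For $f\in\coinf(O_k)$ with $k\leq j$, the operator $\phi(f)$ is then bounded from $\cH_j$ to $\cH$. We set
\[
p_j=s_j+q_1+\dots+q_j\quad\text{on }\cH_j.
\]
Note that $p_j\leq p_{j+1}$ on $\cH_{j+1}$. The same definitions apply to $\pi_0$, and we denote the corresponding spaces by $\cF_j$. We have $W(v)\Omega_0\in\cF_j$ for all $v\in\cV$ and all $j$.

Let $\cI_j$ be the space of bounded operators $T:\cF\to\cH$ which intertwine the two representations of $\fW_{Y_j}$. By irreducibility, these are the operators which act as the identity on the factor $\Gamma(L^2(Y_j))$. Such a $T$ maps $\cF_j$ to $\cH_j$. It commutes with $a^m$ over $Y_j$ and with the $\phi(f)$ just considered, so
\begin{equation}\label{Tbound}
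s_j(T\Phi)\leq\|T\|s_j(\Phi),\qquad p_j(T\Phi)\leq\|T\|p_j(\Phi).
\end{equation}

Let $\cE_j$ be the space of $v\in\cV$ which agree on $\Sigma_{3R_j}$ with $F\circ\iota$ for some entire function $F$. We define
\[
X_j={\rm span}\{TW(v)\Omega_0:\ T\in\cI_j,\ v\in\cE_j\}\subset\cH_j.
\]
Since $\cI_{j+1}\subset\cI_j$ and $\cE_{j+1}\subset\cE_j$, we have $X_{j+1}\subset X_j$.

\begin{lemma}\label{cont}
Let $v\in\cE_j$ and $\Phi=W(v)\Omega_0$.
\begin{enumerate}
\item We have $p_j(\Phi)<\infty$. If a sequence $T_l\in\cI_j$ converges strongly to $T$, then $p_j(T_l\Phi-T\Phi)\to0$.
\item There are $v_l\in\cE_{j+1}$ such that $p_j(W(v_l)\Omega_0-\Phi)\to0$.
\end{enumerate}
In particular $p_j$ is finite on $X_j$.
\end{lemma}

\begin{proof}
(1) Let $k\leq j$. By \eqref{shift} and Lemma \ref{Bj}, the set
\[
\mathcal C_k=\{\phi(f)\Omega_0-\langle f,U_\Sigma v\rangle\Omega_0:\ f\in\cB_k\}
\]
is relatively compact, and $\{\phi(f)\Phi:f\in\cB_k\}=W(v)\mathcal C_k$. Thus $q_k(\Phi)<\infty$. A strongly convergent sequence of operators is bounded and converges uniformly on compact sets, so $q_k(T_l\Phi-T\Phi)\to0$. Also $1\otimes T_l\to1\otimes T$ strongly on $H_j^{\otimes m}\otimes\cF$, so $s_j(T_l\Phi-T\Phi)\to0$.

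(2) Let $v=F\circ\iota$ on $\Sigma_{3R_j}$. Lemma \ref{runge} gives $v_l\to v$ in $\cV$ and entire functions $F_l$, with $v_l=F_l\circ\iota$ on $\Sigma_{3R_{j+1}}$ and $F_l\to F$ uniformly on $B_{R_j}$.

For some $j'\geq j$ we have $\kappa v_l\to\kappa v$ in $\coinf(Y_{j'})$. Hence $W(v_l)\to W(v)$ strongly, and $s_j(W(v_l)\Omega_0-\Phi)\to0$ by Lemma \ref{Hj}. For $k\leq j$, \eqref{shift} and Lemma \ref{Bj} (2) give
\[
q_k(W(v_l)\Omega_0-\Phi)\leq\sup_{\Theta\in\mathcal C_k}\|(W(v_l)-W(v))\Theta\|+C_k\sup_{B_{R_k}}|F_l-F|.
\]
Both terms tend to $0$.
\end{proof}

\begin{proposition}\label{start}
$X_j$ is dense in $\cH_j$ for the norm $s_j$.
\end{proposition}

\begin{proof}
Let $\overline{X_j}$ be the closure of $X_j$ in $\cH_j$, and let $T\in\cI_j$. By Lemma \ref{runge}, $\cE_j$ is sequentially dense in $\cV$. So by Lemma \ref{Hj} and \eqref{Tbound}, we have $TD(u)\Omega_0\in\overline{X_j}$ for all $u\in\coinf(\Sigma)$.

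Write $u=u'+u''$ with $u'=1_{Y_j}u$. Then $D(u'')$ commutes with $\fW_{Y_j}$, so $TD(-u'')\in\cI_j$ and
\[
TD(u')\Omega_0=\big(TD(-u'')\big)D(u)\Omega_0\in\overline{X_j}.
\]
The functions $u'$ are dense in $H_j$. Therefore $\overline{X_j}$ contains the closed span $Z$ in $\cH_j$ of the vectors $TD(u')\Omega_0$ with $T\in\cI_j$ and $u'\in H_j$.

The space $Z$ is non-zero, since $T\Omega_0\neq0$ for a suitable $T=1\otimes T'$ with $T'$ of rank one. It is invariant under $1\otimes B(\cK_j)$, and under $D(u)$ for $u\in H_j$ because $D(u)T=TD(u)$. By Lemma \ref{irred}, $Z=\cH_j$.
\end{proof}

\subsection{The Runge property}
The next proposition is the main step. It enlarges the region of analyticity while keeping control of the analytic seminorms of the smaller region.

\begin{proposition}\label{step}
$X_{j+1}$ is dense in $X_j$ for the norm $p_j$.
\end{proposition}

\begin{proof}
Let $X$ be the closure of $X_{j+1}$ in $(X_j,p_j)$, and set
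\[
\mathcal T=\{T\in\cI_j:\ TW(v)\Omega_0\in X\text{ for all }v\in\cE_j\}.
\]
We have to show that $\mathcal T=\cI_j$.

\emph{Step 1.} The set $\mathcal T$ is a vector space. By Lemma \ref{cont} (1) it is closed under strong limits of sequences. By Lemma \ref{cont} (2) and \eqref{Tbound} it contains $\cI_{j+1}$.

\emph{Step 2.} Let $Y'=Y_{j+1}\setminus\overline{Y_j}$, let $u\in\coinf(Y')$ and set $w=\kappa^{-1}u$. By \eqref{Ylarge} and Prop.~\ref{kappa} (1), we have $\sigma(w,v')=0$ for all $v'\in\cV$ supported in $\Sigma_{3R_j}$. Hence $w$ vanishes on $\Sigma_{3R_j}$, and $w+\cE_j=\cE_j$. Moreover $D(u)=W(w)$ commutes with $\fW_{Y_j}$. By the Weyl relations, $T\in\mathcal T$ therefore implies $TD(u)\in\mathcal T$.

\emph{Step 3.} Since $\partial Y_j$ has measure zero, $L^2(Y_{j+1})=L^2(Y_j)\oplus L^2(Y')$. With $\Gamma=\Gamma(L^2(Y_j))$ and $\Gamma'=\Gamma(L^2(Y'))$ we can thus write
\[
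\cF=\Gamma\otimes\Gamma'\otimes\cK^0,\qquad\cH=\Gamma\otimes\Gamma'\otimes\cK.
\]
By Steps 1 and 2, $\mathcal T$ contains $1\otimes A\otimes T'$ whenever $T':\cK^0\to\cK$ is bounded and $A$ is a linear combination of the $D(u)$, $u\in\coinf(Y')$. These combinations form an irreducible $*$-algebra on the separable space $\Gamma'$. By Kaplansky's density theorem and Step 1, the same holds for every $A\in B(\Gamma')$.

Finally, let $T\in\cI_j$, and let $\Pi_l$ be finite rank projections on $\Gamma'$ increasing to $1$. Then $(1\otimes\Pi_l\otimes1)T(1\otimes\Pi_l\otimes1)$ is a finite sum of operators of the form $1\otimes A\otimes T'$, and it converges strongly to $T$. Hence $T\in\mathcal T$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm1}}
If the analytic Hadamard vectors are dense, then $\pi$ is locally normal by Prop.~\ref{locfock}.

Conversely, let $\pi$ be locally normal. Fix $j\geq1$, $\Psi\in\cH_j$ and $\varepsilon>0$. By Prop.~\ref{start} there is $\Psi_j\in X_j$ with $s_j(\Psi-\Psi_j)\leq\varepsilon$. By Prop.~\ref{step} we can choose inductively $\Psi_{k+1}\in X_{k+1}$ with
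\[
p_k(\Psi_{k+1}-\Psi_k)\leq2^{-k}\varepsilon,\qquad k\geq j.
\]

For each $l\geq j$, the sequence $(\Psi_k)_{k\geq l}$ lies in $X_l$ and is Cauchy for $p_l$. It therefore converges in $\cH_l$, to a vector $\Psi_\infty$ which does not depend on $l$. Thus $\Psi_\infty\in\bigcap_l\cH_l=\cH^\infty$, and $s_j(\Psi-\Psi_\infty)\leq2\varepsilon$.

For $f\in\cB_{l'}$ with $l'\leq l$, the operator $\phi(f):\cH_l\to\cH$ is continuous. Hence
\[
q_{l'}(\Psi_\infty)\leq\sup_{k\geq l}p_l(\Psi_k)<\infty,
\]
and $\Psi_\infty\in\Ha$.

We have shown that $\Ha$ is dense in each $\cH_j$. It is therefore dense in $\cH$ and, by Lemma \ref{Hj} (1), in $\cH^\infty$. By Prop.~\ref{crit} its elements are analytic Hadamard. \qed

\section{Approximation of states}\label{sec6}

In this section $\omega$ is a locally normal state with GNS triple $(\cH,\pi,\Omega)$. By Prop.~\ref{locfock}, this includes all Hadamard states.

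\subsection{Gaussian vectors}
Suppose that $\omega$ is quasi-free. Then $\cH=\Gamma(\mathfrak k)$ for a one-particle space $\mathfrak k$, the vector $\Omega$ is the Fock vacuum, and
\[
\phi(f)=A^*(Kf)+A(K\bar f).
\]
Here $K:\coinf(M)\to\mathfrak k$ is complex linear, and $A^*,A$ are the creation and annihilation operators of $\Gamma(\mathfrak k)$. Let $\sN$ be the number operator of $\Gamma(\mathfrak k)$, and let $\Psi^{(k)}$ be the $k$-particle component of $\Psi$.

\begin{lemma}\label{gauss}
Let $\Psi\in\Hpol$ with $\|\Psi-\Omega\|\leq\frac13$. Then there is a unit vector $\Theta\in\Hpol$, defining a quasi-free state, such that $(\Omega|\Theta)>0$ and
\begin{equation}\label{dom}
(\Theta|\sN\Theta)\leq9\|\Psi-\Omega\|^2,\qquad\|\phi(f)\Theta\|\leq3\|\phi(f)\Psi\|\quad\text{for all }f\in\coinf(M;\cc).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\Psi^{(0)}|\geq\frac23$. So $z=\Psi^{(2)}/\Psi^{(0)}$ satisfies $\|z\|\leq\frac32\|\Psi-\Omega\|\leq\frac12$. Diagonalizing this symmetric tensor, we write
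\[
z=\tfrac12\sum_k\tau_kA^*(g_k)^2\Omega,\qquad\tau_k\geq0,\qquad\sum_k\tau_k^2=2\|z\|^2\leq\tfrac12,
\]
with $(g_k)$ orthonormal. Consider the squeezed vacuum
\[
\Theta=\prod_k(1-\tau_k^2)^{1/4}\,\exp\Big(\tfrac12\sum_k\tau_kA^*(g_k)^2\Big)\Omega .
\]
It is a unit vector in $\Hpol$ and defines a quasi-free state, see e.g.~\cite[Chap.~11]{DG}. It satisfies
\[
(\Theta|\sN\Theta)=\sum_k\frac{\tau_k^2}{1-\tau_k^2}\leq4\|z\|^2\leq1,\qquad A(g)\Theta=A^*(Zg)\Theta,
\]
where $Zg=\sum_k\tau_k(g|g_k)g_k=A(g)z$. This gives the first inequality in \eqref{dom}.

It also gives $\phi(f)\Theta=A^*(Kf+ZK\bar f)\Theta$, and hence
\[
\|\phi(f)\Theta\|\leq\sqrt2\,\|Kf+ZK\bar f\|.
\]
On the other hand, the one-particle component of $\phi(f)\Psi$ is
\[
\Psi^{(0)}Kf+A(K\bar f)\Psi^{(2)}=\Psi^{(0)}(Kf+ZK\bar f).
\]
Thus $\|Kf+ZK\bar f\|\leq\frac32\|\phi(f)\Psi\|$, and the second inequality follows.
\end{proof}

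\subsection{Proof of Thm.~\ref{thm2}}
\emph{Step 1.} By the proof of Thm.~\ref{thm1}, there are unit vectors $\Psi_l\in\Ha$ which converge to $\Omega$ in $\cH$. If $\omega$ is Hadamard, we can take them to converge in $\cH^\infty$. Their vector states are analytic Hadamard and converge to $\omega$ in norm, and they satisfy (3) by Lemma \ref{smoothvec}. If $\omega$ is pure, then $\pi$ is irreducible and all its vector states are pure. This completes the proof when $\omega$ is not quasi-free.

\emph{Step 2.} Let $\omega$ be quasi-free. For large $l$, let $\Theta_l$ be obtained from $\Psi_l$ by Lemma \ref{gauss}, and let $\omega_l$ be its vector state. By \eqref{dom}, the two-point function of $\omega_l$ is a distribution. Since $\omega_l$ is quasi-free, so are all its $m$-point functions. Moreover $q_j(\Theta_l)\leq3q_j(\Psi_l)<\infty$ for all $j$. By Prop.~\ref{crit}, $\omega_l$ is analytic Hadamard.

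The first inequality in \eqref{dom} shows that $(\sN+1)^{1/2}(\Theta_l-\Omega)\to0$. Hence $\|\omega_l-\omega\|\to0$, and $\phi(f)\Theta_l\to\phi(f)\Omega$ for every $f$. Property (1) holds as in Step 1.

\emph{Step 3.} It remains to prove (3) for the states of Step 2. As they are quasi-free, it suffices to treat $w_2$. We already know that $w_2^{\Theta_l}\to w_2^\Omega$ on products of test functions. By Montel's theorem, it is enough to show that this sequence is bounded in $C^\infty(M^2)$.

Each $a(u)$ is of the form $\phi(f)$ with $f$ complex, and $(\Psi_l)$ is bounded in $\cH^\infty$. So for $u$ supported in a fixed compact set and for every $k$, \eqref{dom} and \eqref{ccr} give, uniformly in $l$,
\[
\|a(u)\Theta_l\|\leq C_k\|\epsilon^{-k}u\|,\qquad\|a^*(u)\Theta_l\|\leq C\|u\|.
\]
The forms $(a(u)\Theta_l|a(u')\Theta_l)$ and $(\Theta_l|a(u)a(u')\Theta_l)$ are therefore bounded by a constant times $\|u\|\|\epsilon^{-k}u'\|$. They are Hermitian, resp.~symmetric, so the same bound holds with $u$ and $u'$ exchanged. Their localized kernels thus have rapidly decreasing Fourier transforms, uniformly in $l$, and are bounded in $C^\infty(\Sigma^2)$. By \eqref{wtilde} and Prop.~\ref{kappa}, $w_2^{\Theta_l}$ is bounded in $C^\infty(M^2)$. \qed

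\subsection{Charged fields}
A charged field is a pair of real fields, on which the gauge group $U(1)$ acts by rotations.

\begin{proposition}\label{charged}
Thms.~\ref{thm1} and \ref{thm2} hold for the charged field. If $\omega$ is gauge invariant, then the states $\omega_l$ can in addition be chosen gauge invariant.
\end{proposition}

\begin{proof}
All the arguments above apply to $\rr^2$-valued fields. We take $\omega_0\otimes\omega_0$ as the reference state, let $\kappa$ act on each component, and replace $\cB_j$ by the set of $f\otimes e$ with $f\in\cB_j$ and $e\in\rr^2$ a unit vector.

If $\omega$ is gauge invariant, the gauge group acts on $\cH$ by a strongly continuous unitary group which fixes $\Omega$ and preserves all the $s_j$ and $q_j$. Averaging over the group does not increase these seminorms, since they are convex and lower semicontinuous. So the vectors $\Psi_l$ can be taken invariant. If $\omega$ is also quasi-free, the unitaries are second quantized. The tensor $z$ in Lemma \ref{gauss} is then invariant, and so is $\Theta$, which is determined by $z$.
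\end{proof}

\subsection{An example}
By \eqref{radius}, the radii of analyticity of our approximations are bounded below independently of the state being approximated. On Minkowski space they can be made infinite.

\begin{proposition}\label{entire}
Let $(M,g)$ be Minkowski space, let $V=m_0^2>0$ be constant, and let $\omega_0$ be the vacuum. Then Thms.~\ref{thm1} and \ref{thm2} remain true with the additional requirement that all the functions $w_m$ of the approximating vectors extend to entire functions on $\cc^{mn}$.
\end{proposition}

\begin{proof}
Take $\Sigma=\rr^{n-1}$, $\iota={\rm id}$, $O_j'=\{|x|<j\}$, $O_j=\{|x|<2j\}$ and $\chi_{j,N}(x)=\chi_{1,N}(x/j)$. Take $R_j=jR_1$ with $R_1$ large. We claim that Lemma \ref{Bj} holds with $\delta_j=cj$ for some $c>0$. Then \eqref{radius} shows that the Taylor series of $w_m$ at $0$ has infinite radius of convergence, which proves the proposition. Below, $C$ does not depend on $j$.

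By \eqref{cut} we have $|\hat\chi_{1,N}(\eta)|\leq C\langle\eta\rangle^{-n}\min(1,(CN/|\eta|)^N)$. If $k$ lies on the upper mass shell and $\xi_0\leq0$, then $|k-\xi|\geq C^{-1}(|k|+|\xi|)$. With $d\nu$ the invariant measure on the mass shell, we obtain
\[
\|\phi(f_{N,\xi})\Omega_0\|^2=j^{2n}\int|\hat\chi_{1,N}(j(k-\xi))|^2d\nu(k)\leq C_j\Big(\frac{CN}{j|\xi|}\Big)^N.
\]
This gives Lemma \ref{Bj} (1) for small $c$.

The solution with data $F=(F_0,F_1)$ is
\[
u_F=\sum_{l\geq0}(\Delta-m_0^2)^l\Big(\frac{t^{2l}}{(2l)!}F_0+\frac{t^{2l+1}}{(2l+1)!}F_1\Big).
\]
Cauchy's estimates give $|\Delta^lF|\leq(2l)!\,(C/R)^{2l}\sup_{B_R}|F|$ on $B_{R/2}$. So if $R_1$ is large, the series converges on the complex ball of radius $4j$, with sum bounded by $C_j\sup_{B_{R_j}}|F|$. Rescaling by $j$ and integrating by parts with \eqref{cut}, we get
\[
|\langle f_{N,\xi},u_F\rangle|\leq C_j\min\Big(1,\Big(\frac{CN}{j|\xi|}\Big)^N\Big)\sup_{B_{R_j}}|F|.
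\]
This gives Lemma \ref{Bj} (2) for small $c$.
\end{proof}

\begin{remark}\label{nosym}\rm
In the same setting, let $b$ be the Fourier multiplier on $\rr^{n-1}$ with symbol $(k^2+m_0^2)^{1/2}(1+e^{-\langle k\rangle^{1/2}})$. Consider the pure quasi-free state $\omega$ with
\[
\Lambda(v,v)=\tfrac12\big(\|b^{1/2}v_0\|^2+\|b^{-1/2}v_1\|^2\big).
\]
The $(0,0)$ entry of $\Lambda-\Lambda_0$ is a convolution kernel with Fourier transform $\frac12(k^2+m_0^2)^{1/2}e^{-\langle k\rangle^{1/2}}$. It is smooth, as are the other entries, but it is not analytic at $0$. So $\omega$ is Hadamard but not analytic Hadamard.

Spatial translations act on the Fock space of $\omega$ with continuous spectrum on $\Omega^\perp$, so $\omega$ is the only translation invariant normal state there. By Thm.~\ref{thm2} and Prop.~\ref{entire}, $\omega$ is a norm limit of pure quasi-free vector states whose two-point functions differ from $\Lambda_0$ by entire functions. None of these states is translation invariant.
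\end{remark}

\appendix
\section{An auxiliary lemma}

We use the notation $\iota$, $B_R$, $\Sigma_R$ of Sect.~\ref{sec4}.

\begin{lemma}\label{runge}
Let $v\in\cV$ and $R'>0$. Then there are $v_l\to v$ in $\cV$ and entire functions $F_l:\cc^d\to\cc^2$ such that $v_l=F_l\circ\iota$ on $\Sigma_{R'}$. If $v=F\circ\iota$ on $\Sigma_{3R}$ with $F$ entire, one can also arrange that $F_l\to F$ uniformly on $B_R$.
\end{lemma}

\begin{proof}
For the first assertion put $F=0$ and ignore the conditions involving $R$. For the second, assume first that $F$ is real on $\rr^d$.

Let $\theta\in\coinf(\Sigma;\rr)$ equal $1$ on $\Sigma_{R'}\cup\supp v$. The smooth function $w=v-F\circ\iota$ vanishes on $\Sigma_{3R}$. Since $\iota(\Sigma)$ is a closed submanifold, there is $\tilde w\in\coinf(\rr^d;\rr^2)$ which vanishes for $|x|\leq5R/2$ and satisfies $\tilde w\circ\iota=w$ near $\supp\theta$. The functions
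\[
G_l(z)=(l/\pi)^{d/2}\int_{\rr^d}e^{-l(z-x)^2}\tilde w(x)\,dx
\]
are entire and real on $\rr^d$, and they converge to $\tilde w$ in $C^\infty(\rr^d)$. For $z\in B_R$ and $x\in\supp\tilde w$ we have
\[
{\rm Re}\,(z-x)^2\geq(3R/2)^2-R^2>0,
\]
so $G_l\to0$ uniformly on $B_R$. Set $F_l=F+G_l$ and $v_l=\theta\,F_l\circ\iota$. Then $v_l\to\theta v=v$ in $\cV$, as required.

For general $F$, the entire function $F^\flat(z)=\frac12\big(F(z)+\overline{F(\bar z)}\big)$ is real on $\rr^d$ and satisfies $F^\flat\circ\iota={\rm Re}\,F\circ\iota$. Since $v$ is real, $(F-F^\flat)\circ\iota$ vanishes on $\Sigma_{3R}$. If $\Sigma_{3R}$ is non-empty, it then vanishes on the connected manifold $\Sigma$ by analyticity. We apply the construction to $F^\flat$ and add $F-F^\flat$ to the resulting $F_l$. If $\Sigma_{3R}$ is empty, which can be excluded by translating $\iota$ so that $0\in\iota(\Sigma)$, as we assume throughout, there is no further case to consider.
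\end{proof}

\begin{thebibliography}{SVW}

\bibitem[BS]{BS} A.~N.~Bernal, M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Commun. Math. Phys. \textbf{257} (2005), 43--50.

\bibitem[BR]{BR} O.~Bratteli, D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[Ch]{Ch} J.~M.~Chaiken, \emph{Number operators for representations of the canonical commutation relations}, Commun. Math. Phys. \textbf{8} (1968), 164--184.

\bibitem[CGT]{CGT} J.~Cheeger, M.~Gromov, M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem[DG]{DG} J.~Derezi\'nski, C.~G\'erard, \emph{Mathematics of Quantization and Quantum Fields}, Cambridge University Press, 2013.

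\bibitem[FNW]{FNW} S.~A.~Fulling, F.~J.~Narcowich, R.~M.~Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime, II}, Ann. Phys. \textbf{136} (1981), 243--272.

\bibitem[GW]{GW} C.~G\'erard, M.~Wrochna, \emph{Analytic Hadamard states, Calder\'on projectors and Wick rotation near analytic Cauchy surfaces}, Commun. Math. Phys. \textbf{366} (2019), 29--65; arXiv:1706.08942.

\bibitem[Gr]{Gr} H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem[H1]{H1} L.~H\"ormander, \emph{Uniqueness theorems and wave front sets for solutions of linear differential equations with analytic coefficients}, Comm. Pure Appl. Math. \textbf{24} (1971), 671--704.

\bibitem[H2]{H2} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

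\bibitem[N]{N} E.~Nelson, \emph{Analytic vectors}, Ann. of Math. \textbf{70} (1959), 572--615.

\bibitem[R]{R} M.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Commun. Math. Phys. \textbf{179} (1996), 529--553.

\bibitem[SV]{SV} H.~Sahlmann, R.~Verch, \emph{Passivity and microlocal spectrum condition}, Commun. Math. Phys. \textbf{214} (2000), 705--731.

\bibitem[S]{S} M.~S\'anchez, \emph{Globally hyperbolic spacetimes: slicings, boundaries and counterexamples}, Gen. Relativ. Gravit. \textbf{54} (2022); arXiv:2110.13672.

\bibitem[Sa1]{Sa1} K.~Sanders, \emph{Equivalence of the (generalised) Hadamard and microlocal spectrum condition for (generalised) free fields in curved spacetime}, Commun. Math. Phys. \textbf{295} (2010), 485--501.

\bibitem[Sa2]{Sa2} K.~Sanders, \emph{On separable states in relativistic quantum field theory}, arXiv:2304.03120.

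\bibitem[SVW]{SVW} A.~Strohmaier, R.~Verch, M.~Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh-Schlieder theorems}, J. Math. Phys. \textbf{43} (2002), 5514--5530.

\bibitem[SW1]{SW1} A.~Strohmaier, E.~Witten, \emph{Analytic states in quantum field theory on curved spacetimes}, Ann. Henri Poincar\'e \textbf{25} (2024), 4543--4590.

\bibitem[SW2]{SW2} A.~Strohmaier, E.~Witten, \emph{The timelike tube theorem in curved spacetime}, arXiv:2303.16380.

\bibitem[V]{V} R.~Verch, \emph{Local definiteness, primarity and quasiequivalence of quasifree Hadamard quantum states in curved spacetime}, Commun. Math. Phys. \textbf{160} (1994), 507--536.

\bibitem[Wh]{Wh} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem[Wr]{Wr} M.~Wrochna, \emph{Wick rotation of the time variables for two-point functions on analytic backgrounds}, Lett. Math. Phys. \textbf{110} (2020), 585--609.

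\end{thebibliography}

\end{document}
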